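# Topological recursion for orbifold Hurwitz numbers via the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that orbifold Hurwitz numbers are computed by the topological recursion on the curve $x=ze^{-z^a}$, $y=z^a$. From the Eynard–Orantin differentials we build a single 1-form on the sphere. The statement that its residues sum to zero is the cut-and-join equation, which determines the Hurwitz numbers. No ELSV-type formula, polynomiality theorem, character theory or Fock space is used.

## 1. Introduction

### 1.1 The theorem

Fix an integer $a\ge1$. For $g\ge0$ and $\mu\in\mathbb Z_{>0}^n$, put $m=2g-2+n+|\mu|/a$. The *orbifold Hurwitz number* $H_{g;\mu}$ counts connected genus $g$ covers of $\mathbb P^1$ with profile $\mu$ over $\infty$, profile $(a,\dots,a)$ over $0$, simple branching over $m$ other fixed points, and no further branching. Each cover has weight $1/|\mathrm{Aut}|$. Set
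$$
h_g(\mu)=\frac{|\mathrm{Aut}\,\mu|}{m!}\,H_{g;\mu},\qquad H_{g,n}=\sum_{\mu\in\mathbb Z_{>0}^n}h_g(\mu)\,x_1^{\mu_1}\cdots x_n^{\mu_n},
$$
where $h_g(\mu)=0$ unless $a$ divides $|\mu|$.

The spectral curve is
$$
x=ze^{-z^a},\qquad y=z^a,\qquad du:=\frac{dx}{x}=(1-az^a)\frac{dz}{z}.
$$
The *ramification points* are the zeros $\alpha$ of $du$. They are simple, and $dy(\alpha)\ne0$. Near each of them, let $z\mapsto\hat z$ be the nontrivial involution preserving $x$. A hat on a function or form denotes its pullback by this involution.

The Eynard–Orantin differentials start from $\omega_{0,1}=y\,du$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $2g-1+n>0$ and $I=\{1,\dots,n\}$, they are defined by
$$
\omega_{g,n+1}(z_0,z_I)=\sum_\alpha\operatorname*{Res}_{z=\alpha}K(z_0,z)\,R_{g,n}(z;z_I),\tag{1}
$$
where
$$
K(z_0,z)=\Big(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-\hat z}\Big)\frac1{2\,(y(z)-y(\hat z))\,du(z)},
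$$
$$
R_{g,n}(z;z_I)=\omega_{g-1,n+2}(z,\hat z,z_I)+\sum^{\prime}_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\hat z,z_{I_2}).
$$
Here $\omega_{-1,n}=0$, and the prime omits the terms containing $\omega_{0,1}$. We write $Q_{g,n}$ for the same expression with no terms omitted.

**Theorem** ([DLN, Theorem 1], [BHLM]). *For all $a\ge1$, $g\ge0$ and $n\ge1$, the expansion at $z_1=\dots=z_n=0$ in the coordinates $x_i=x(z_i)$ is*
$$
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}=d_1\cdots d_nH_{g,n}.
$$

The kernel $K$ is the one written out for this curve in [DLN]. The cases $(0,1)$ and $(0,2)$ are stated as they are computed in [DLN, §2.1].

### 1.2 Earlier proofs

The case $a=1$ is the Bouchard–Mariño conjecture [BM]. It was derived from a matrix model in [BEMS] and proved from the ELSV formula in [EMS]. The proofs I know for general $a$ follow three routes.

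1. **Quasi-polynomiality and cut-and-join.** One first shows that $H_{g,n}$ is rational in the $z_i$, with poles of a special form. One then symmetrises the principal parts of the cut-and-join equation, as in [EMS]. In [DLN] and [BHLM] the first step rests on the Johnson–Pandharipande–Tseng formula [JPT], proved by virtual localisation. In [DLPS], following [DKOSS] for $a=1$, it rests on an analysis of $\mathcal A$-operators on the infinite wedge space. This route was extended to double Hurwitz numbers in [BDKLM].

2. **Closed formulas.** In [BDKS1] the $n$-point functions of hypergeometric tau functions are computed in Fock space as sums over graphs. In [BDKS2] these formulas are used to prove the loop equations and the cancellation of unwanted poles.

3. **Dualities.** In [ABDKS1, ABDKS2] the recursion is deduced from such formulas together with general theorems on the $x$–$y$ swap and symplectic duality.

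The last two routes prove much more than the Theorem. All three, however, need a substantial structure theorem or closed formula for the Hurwitz series.

### 1.3 What is new

We argue in the opposite direction, and show directly that the expansions of the $\omega_{g,n}$ satisfy the cut-and-join equation. That equation has a unique formal solution, so nothing else about Hurwitz numbers is needed. The analytic continuation of $H_{g,n}$, which is the hard step of route 1, becomes a consequence. The cases $(0,1)$, $(0,2)$, $(0,3)$ and $(1,1)$, computed separately in [DLN], follow from the same identity as all the others.

The new argument is §4. It computes the residues of one 1-form $\Theta$ at $0$, at $\infty$ and at the ramification points. To my knowledge this proof is new even for $a=1$. Sections 2 and 3 contain standard facts, with their short proofs.

Apart from textbook material, we quote only one result.

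> **Symmetry** ([EO1, Theorem 4.6]; see [KS, ABCO] for the local setting). For any spectral curve with simple ramification points at which $dy\neq0$, each $\omega_{g,n}$ is symmetric in its $n$ arguments.

This is a foundational property of the recursion and does not involve Hurwitz numbers.

Several ideas used below have precedents. The cut-and-join operator is well known to be the zero mode of the cube of a free boson; see [FW]. Higher loop equations were shown to follow from the linear and quadratic ones in [DKPS], and §4.4 proves the cubic case by hand. Moving contours from the ramification points to the punctures gives Virasoro constraints in [BN, GZ]. A link of this kind between the recursion and cut-and-join is suggested in [EO2].

## 2. The cut-and-join equation

Let $\hbar,p_1,p_2,\dots$ be formal variables and write $\partial_j=\partial/\partial p_j$. Put
$$
H=\sum_{g\ge0,\;n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu\in\mathbb Z_{>0}^n}h_g(\mu)\,p_{\mu_1}\cdots p_{\mu_n}.
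$$
Give $\hbar$ weight $1$ and $p_j$ weight $j/a$. The term of $H$ indexed by $(g,\mu)$ then has weight $m$. Define
$$
\mathrm{CJ}(G)=\frac12\sum_{i,j\ge1}\Big[(i+j)\,p_ip_j\,\partial_{i+j}G+ij\,p_{i+j}\big(\partial_i\partial_jG+\partial_iG\,\partial_jG\big)\Big].
$$

**Lemma 1** (cf. [GJ]). *Among series $G$ in the monomials $\hbar^{2g-2+n}p_{\mu_1}\cdots p_{\mu_n}$ with $g\ge0$ and $n\ge1$, the series $H$ is the unique solution of*
$$
\Big(\hbar\partial_\hbar+\frac1a\sum_j j\,p_j\partial_j\Big)G=\hbar\,\mathrm{CJ}(G)\tag{2}
$$
*whose part of weight $\le0$ is $\hbar^{-1}p_a/a$.*

*Proof.* For a permutation $\pi$, let $p(\pi)$ be the product of $p_{|c|}$ over its cycles $c$. The monodromy description of covers and the exponential formula give
$$
e^H=\sum_{d,m\ge0}\frac{\hbar^{m-d/a}}{d!\,m!}\sum_{\sigma,\tau_1,\dots,\tau_m}p(\tau_m\cdots\tau_1\sigma),
$$
where $\sigma\in S_d$ has all cycles of length $a$ and the $\tau_i\in S_d$ are transpositions.

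Multiplication by a transposition either joins two cycles or cuts one. Cycles of lengths $i$ and $j$ can be joined in $ij$ ways. A cycle of length $i+j$ can be cut into lengths $i$ and $j$ in $i+j$ ways, or half as many if $i=j$. Hence $\sum_\tau p(\tau\pi)=\Delta\,p(\pi)$, where
$$
\Delta=\frac12\sum_{i,j\ge1}\big[(i+j)\,p_ip_j\,\partial_{i+j}+ij\,p_{i+j}\,\partial_i\partial_j\big].
$$
The operator on the left of (2) multiplies each monomial by its weight, so it sends $e^H$ to $\hbar\Delta e^H$. Dividing by $e^H$ gives (2).

Weight $\le0$ forces $(g,n)=(0,1)$ and $\mu_1\le a$. The only such cover is $z\mapsto z^a$, which contributes $\hbar^{-1}p_a/a$.

For uniqueness, note that the weights occurring in $G$ lie in $\frac1a\mathbb Z_{\ge0}$. Equation (2) expresses $m$ times the part of weight $m$ through the parts of weight at most $m-1$. ∎

## 3. The loop and dilaton equations

Put $\Phi=y/a-y^2/2$, so that $d\Phi=y\,du$. The following properties are due to Eynard and Orantin [EO1].

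**Lemma 2.**

(a) *If $2g-2+n>0$, then $\omega_{g,n}$ is a finite linear combination of products $\prod_i dz_i/(z_i-\alpha_i)^{k_i}$, where the $\alpha_i$ are ramification points and $k_i\ge2$.*

(b) *Let $g,n\ge0$ and fix $z_1,\dots,z_n$ away from the ramification points. Then*
$$
\frac{\omega_{g,n+1}(z,z_I)+\omega_{g,n+1}(\hat z,z_I)}{du(z)}\qquad\text{and}\qquad\frac{Q_{g,n}(z;z_I)}{du(z)^2}
$$
*are holomorphic at each ramification point $z=\alpha$.*

(c) *For all $g\ge0$ and $n\ge1$,*
$$
\operatorname*{Res}_{w=\infty}\Phi(w)\,\omega_{g,n+1}(z_I,w)=(2g-2+n)\,\omega_{g,n}(z_I).
$$

*Proof.* (a) Expand $K(z_0,z)$, $\omega_{0,2}(z,z_i)$ and $\omega_{0,2}(\hat z,z_i)$ at $z=\alpha$. Their Laurent coefficients have the stated form in $z_0$ or $z_i$. Now use (1) and induction.

(b) For $(g,n)=(0,0)$ the two functions are $y+\hat y$ and $y\hat y$. Otherwise, put $\omega=\omega_{g,n+1}(z,z_I)$ and $\eta=R_{g,n}/((y-\hat y)\,du)$. By symmetry $R_{g,n}$ is invariant under the involution, so $\hat\eta=-\eta$. The residue at $\alpha$ in (1) therefore equals $dz_0\operatorname{Res}_{z=\alpha}\eta(z)/(z_0-z)$, which is the principal part of $\eta$.

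Thus $\omega=\eta+\theta$ with $\theta$ holomorphic at $\alpha$. This also holds for $\omega=\omega_{0,2}$, where $\eta=0$. It follows that
$$
\omega+\hat\omega=\theta+\hat\theta,\qquad \frac{Q_{g,n}}{du}=(y-\hat y)\eta+y\hat\omega+\hat y\omega=y\hat\theta+\hat y\theta .
$$
Both are holomorphic 1-forms invariant under the involution. Such forms vanish at $\alpha$, so they are divisible by $du$.

(c) Let $D$ denote $\operatorname{Res}_{w=\infty}\Phi(w)(\cdot)$, acting on the last variable. The residue theorem gives $D\omega_{0,2}=-d\Phi=-\omega_{0,1}$, which is the first case.

We now compute $D\omega_{g,n+2}$ for $(g,n)\ne(0,0)$, by induction on $2g+n$. The terms of $R_{g,n+1}(z;z_I,w)$ are of two kinds.

- Some arise by inserting $w$ into a factor of a term of $R_{g,n}$. By induction, $D$ sends their sum to $(2g-2+n)R_{g,n}$.
- The other two are $\omega_{0,2}(z,w)\,\omega_{g,n+1}(\hat z,z_I)$ and its image under $z\leftrightarrow\hat z$. The operator $D$ sends their sum to $-(Q_{g,n}-R_{g,n})$.

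Hence $DR_{g,n+1}=(2g-1+n)R_{g,n}-Q_{g,n}$. Since $K$ has a simple pole at $\alpha$, part (b) shows that $KQ_{g,n}$ has no residue there. Also $D$ commutes with the residues in (1), because it is an integral over a large circle. So $D\omega_{g,n+2}=(2g-1+n)\,\omega_{g,n+1}$. ∎

## 4. Proof of the Theorem

### 4.1 The form $\Theta$

Put
$$
W_{g,n}=\frac{\omega_{g,n}}{du(z_1)\cdots du(z_n)},\qquad \beta(z_1,z_2)=\frac{x_1x_2}{(x_1-x_2)^2},\qquad \widetilde W_{g,n}=W_{g,n}-\delta_{g,0}\delta_{n,2}\,\beta .
$$
The form $\widetilde W_{0,2}\,du(z_1)\,du(z_2)=d_1d_2\log\frac{z_1-z_2}{x_1-x_2}$ is holomorphic near $(z,z)$ whenever $x'(z)\ne0$. On the diagonal it is $-\frac16$ times the Schwarzian derivative of $x$. Explicitly,
$$
b(z):=\widetilde W_{0,2}(z,z)=\frac{z^2}{(1-az^a)^2}\Big(\frac{\ell^2}{12}-\frac{\ell'}6\Big),\qquad \ell=\frac{x''}{x'}=-az^{a-1}-\frac{a^2z^{a-1}}{1-az^a}.
$$
So $b$ is rational, has poles only at ramification points, and is bounded at $\infty$.

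Let $f(t_1,\dots,t_n)$ be holomorphic near the origin and vanish when any $t_i=0$. Define $\langle f\rangle$ by expanding $f$ in the $x(t_i)$ and replacing each $x(t_i)^j$ by $p_j/j$. Set
$$
F=\sum_{g\ge0,\;n\ge1}\frac{\hbar^{2g-2+n}}{n!}\big\langle\widetilde W_{g,n}(t_1,\dots,t_n)\big\rangle .
$$
By symmetry, the Theorem is equivalent to $F=H$. Since $W_{0,1}=y=x^a+O(x^{a+1})$, the part of $F$ of weight $\le0$ is $\hbar^{-1}p_a/a$. **By Lemma 1, it remains to show that $F$ satisfies (2).**

For $k=1,2,3$, form the series in which $k$ variables are left unexpanded:
$$
W_k(z_1,\dots,z_k)=\sum_{g,n\ge0}\frac{\hbar^{2g-2+k+n}}{n!}\big\langle W_{g,k+n}(z_1,\dots,z_k,t_1,\dots,t_n)\big\rangle,\qquad \widetilde W_2=W_2-\beta .
$$
All statements about these series are meant coefficientwise in $\hbar$ and the $p_j$. Each coefficient of a product of such series is a finite sum.

Lemma 2(a) and the expansion of $\omega_{0,2}(z,t)$ at $t=0$ give the following description.

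> $(*)$ Apart from the term $y/\hbar$ of $W_1$ and the term $W_{0,2}$ of $W_2$, each coefficient of $W_k\prod_i du(z_i)$ is a finite linear combination of products $\prod_i dz_i/(z_i-c_i)^{k_i}$. Here $k_i\ge2$, and each $c_i$ is $0$ or a ramification point.

With all arguments equal to $z$, define
$$
P_2=W_1^2+\widetilde W_2,\qquad P_3=W_1^3+3W_1\widetilde W_2+W_3,\qquad
\boxed{\ \Theta=\Big(\frac1{2a}P_2-\frac\hbar6P_3\Big)\,du\ }.
$$
The coefficients of $\Theta$ are rational 1-forms in $z$. Their poles lie among $0$, $\infty$ and the ramification points.

### 4.2 The residue at $0$

We have $\langle\beta(z,t)\rangle=\sum_jp_jx^{-j}$. So near $z=0$, by symmetry and the definition of $F$,
$$
W_1=\sum_{j\ge1}\big(p_jx^{-j}+j\,x^j\,\partial_jF\big),\qquad \widetilde W_2(z,z)=\sum_{i,j\ge1}ij\,x^{i+j}\,\partial_i\partial_jF,\qquad W_3(z,z,z)=O(x^3).
$$
Since $du=dx/x$, the residue is the constant term in $x$. The constant term of $P_2/2$ is $\sum_j j\,p_j\partial_jF$, and that of $P_3/6$ is $\mathrm{CJ}(F)$. Thus
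$$
\operatorname*{Res}_{z=0}\Theta=\frac1a\sum_jj\,p_j\partial_jF-\hbar\,\mathrm{CJ}(F).\tag{3}
$$

### 4.3 The residue at $\infty$

Write $W_1=y/\hbar+V$. As $z\to\infty$ we have $du\sim-az^{a-1}dz$, so $(*)$ gives
$$
V=O(z^{-a-1}),\qquad \widetilde W_2(z,z)=b+O(z^{-2a-2}),\qquad W_3(z,z,z)=O(z^{-3a-3}).
$$
Since $y=z^a$ and $b=O(1)$, it follows that
$$
P_2=\Big(\frac{y^2}{\hbar^2}+b\Big)+\frac{2yV}\hbar+O(z^{-a-1}),\qquad
P_3=\Big(\frac{y^3}{\hbar^3}+\frac{3yb}\hbar\Big)+\frac{3y^2V}{\hbar^2}+O(z^{-a-1}).
$$
The error terms, multiplied by $du$, have no residue at $\infty$. The terms in parentheses do not involve the $p_j$. The remaining terms contribute to $\Theta$ exactly
$$
\hbar^{-1}\Big(\frac ya-\frac{y^2}2\Big)V\,du=\hbar^{-1}\,\Phi\,V\,du .
$$
Applying Lemma 2(c) to each term of $V$ with $n\ge1$ gives
$$
\operatorname*{Res}_{z=\infty}\Theta=\hbar\,\partial_\hbar F+c(\hbar),\tag{4}
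$$
where $c(\hbar)$ does not involve the $p_j$. The difference between $W_{0,2}$ and $\widetilde W_{0,2}$ plays no role, because that term carries the factor $2g-2+n=0$.

### 4.4 The residues at the ramification points

**Lemma 3.** *The series $P_2+\hat P_2$ and $P_3+\hat P_3$ are holomorphic at each ramification point $\alpha$.*

The idea is that $X^2+Y^2$ and $X^3+Y^3$ are polynomials in $X+Y$ and $XY$. Lemma 2(b) says that the sum and the product over the two sheets are regular.

*Proof.* Let all unexpanded variables lie near $\alpha$. The first half of Lemma 2(b), with symmetry, gives:

**(L)** If $z$ is any one argument of $W_k$, then $W_k(\dots,z,\dots)+W_k(\dots,\hat z,\dots)$ has no pole along $z=\alpha$.

Next divide $Q_{g,n}(z;t_1,\dots,t_n)$ and $Q_{g,n+1}(z;w,t_1,\dots,t_n)$ by the factors $du$, apply $\langle\cdot\rangle$, and sum with weights $\hbar^{2g-2+n}/n!$ and $\hbar^{2g-1+n}/n!$ respectively. The second half of Lemma 2(b) gives:

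**(Q)** The following two series have no pole along $z=\alpha$:
$$
\begin{aligned}
T_1(z)&=W_1(z)W_1(\hat z)+W_2(z,\hat z),\\
U(z,w)&=W_1(\hat z)W_2(z,w)+W_1(z)W_2(\hat z,w)+W_3(z,\hat z,w).
\end{aligned}
$$

Put
$$
L(z,w)=W_2(z,w)+W_2(z,\hat w)-\beta(z,w).
$$
This has no pole along $w=z$, because $\widetilde W_2$ has none. It is invariant under $w\mapsto\hat w$, so it has no pole along $w=\hat z$ either. Now define
$$
\begin{aligned}
S_1(z)&=W_1(z)+W_1(\hat z),\\
S_2(z,w)&=L(z,w)+L(\hat z,w),\\
S_3(z_1,z_2,z_3)&=\sum_{z_i'\in\{z_i,\hat z_i\}}W_3(z_1',z_2',z_3'),\\
T_2(z,w)&=U(z,w)+U(z,\hat w)-\beta(z,w)S_1(z)\\
&=W_1(\hat z)L(z,w)+W_1(z)L(\hat z,w)+W_3(z,\hat z,w)+W_3(z,\hat z,\hat w).
\end{aligned}
$$
By $(*)$ and the properties of $L$, these can have poles only where one of the variables equals $\alpha$. For $S_1$, $S_2$ and $S_3$, such poles are excluded by (L). For $T_2$, the first expression has no pole along $z=\alpha$ by (Q) and (L), and the second has none along $w=\alpha$ by (L).

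A meromorphic function with no polar hypersurface is holomorphic. So $S_1,S_2,S_3,T_1,T_2$ are holomorphic near $(\alpha,\dots,\alpha)$. They therefore remain holomorphic when all arguments are set equal to $z$.

To write out these restrictions, put $X=W_1(z)$, $Y=W_1(\hat z)$, $C=\widetilde W_2(z,z)$ and $M=W_2(z,\hat z)$. Let $N_j$ be $W_3$ with $j$ arguments equal to $\hat z$ and the others equal to $z$. Then
$$
S_1=X+Y,\qquad S_2=C+\hat C+2M,\qquad S_3=N_0+3N_1+3N_2+N_3,
$$
$$
T_1=XY+M,\qquad T_2=Y(C+M)+X(\hat C+M)+N_1+N_2 .
$$
Expanding gives
$$
\begin{aligned}
S_1^2+S_2-2T_1&=X^2+Y^2+C+\hat C=P_2+\hat P_2,\\
S_1^3+3S_1S_2+S_3-3(S_1T_1+T_2)&=X^3+Y^3+3(XC+Y\hat C)+N_0+N_3=P_3+\hat P_3 .
\end{aligned}
$$
The left sides are holomorphic at $\alpha$. ∎

The involution preserves $du$ and residues at $\alpha$. So Lemma 3 gives
$$
\operatorname*{Res}_{z=\alpha}\Theta=\frac12\operatorname*{Res}_{z=\alpha}\big(\Theta+\hat\Theta\big)=0.\tag{5}
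$$

### 4.5 Conclusion

The residues of a rational 1-form sum to zero. Adding (3), (4) and (5) gives
$$
\Big(\hbar\partial_\hbar+\frac1a\sum_jj\,p_j\partial_j\Big)F-\hbar\,\mathrm{CJ}(F)+c(\hbar)=0 .
$$
Setting all $p_j=0$ shows that $c(\hbar)=0$. So $F$ satisfies (2), and $F=H$ by Lemma 1. This proves the Theorem. ∎

**Remark.** By Lemma 2(a), it now follows that for $2g-2+n>0$ the series $H_{g,n}$ is rational in the $z_i$, with poles only at the ramification points. The Theorem is also known to be equivalent to the Johnson–Pandharipande–Tseng formula for these numbers [LPSZ]. Combined with that equivalence, the argument above reproves the formula from which [DLN] and [BHLM] start.

## References

- **[ABCO]** J. E. Andersen, G. Borot, L. Chekhov, N. Orantin, *The ABCD of topological recursion*, arXiv:1703.03307.
- **[ABDKS1]** A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Log topological recursion through the prism of $x$–$y$ swap*, arXiv:2312.16950.
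- **[ABDKS2]** A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Symplectic duality via log topological recursion*, arXiv:2405.10720.
- **[BDKLM]** G. Borot, N. Do, M. Karev, D. Lewański, E. Moskovsky, *Double Hurwitz numbers: polynomiality, topological recursion and intersection theory*, Math. Ann. 387 (2023), 179–243.
- **[BDKS1]** B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Explicit closed algebraic formulas for Orlov–Scherbin $n$-point functions*, J. Éc. polytech. Math. 9 (2022).
- **[BDKS2]** B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Topological recursion for Kadomtsev–Petviashvili tau functions of hypergeometric type*, arXiv:2012.14723.
- **[BEMS]** G. Borot, B. Eynard, M. Mulase, B. Safnuk, *A matrix model for simple Hurwitz numbers, and topological recursion*, arXiv:0906.1206.
- **[BHLM]** V. Bouchard, D. Hernández Serrano, X. Liu, M. Mulase, *Mirror symmetry for orbifold Hurwitz numbers*, J. Differential Geom. 98 (2014).
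- **[BM]** V. Bouchard, M. Mariño, *Hurwitz numbers, matrix models and enumerative geometry*, Proc. Sympos. Pure Math. 78 (2008).
- **[BN]** G. Borot, P. Norbury, *Loop equations for Gromov–Witten invariants of $\mathbb P^1$*, SIGMA 15 (2019).
- **[DKOSS]** P. Dunin-Barkowski, M. Kazarian, N. Orantin, S. Shadrin, L. Spitz, *Polynomiality of Hurwitz numbers, Bouchard–Mariño conjecture, and a new proof of the ELSV formula*, arXiv:1307.4729.
- **[DKPS]** P. Dunin-Barkowski, R. Kramer, A. Popolitov, S. Shadrin, *Loop equations and a proof of Zvonkine's $qr$-ELSV formula*, arXiv:1905.04524.
- **[DLN]** N. Do, O. Leigh, P. Norbury, *Orbifold Hurwitz numbers and Eynard–Orantin invariants*, arXiv:1212.6850.
- **[DLPS]** P. Dunin-Barkowski, D. Lewański, A. Popolitov, S. Shadrin, *Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson–Pandharipande–Tseng formula*, J. London Math. Soc. 92 (2015).
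- **[EMS]** B. Eynard, M. Mulase, B. Safnuk, *The Laplace transform of the cut-and-join equation and the Bouchard–Mariño conjecture on Hurwitz numbers*, Publ. RIMS 47 (2011), 629–670.
- **[EO1]** B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.
- **[EO2]** B. Eynard, N. Orantin, *Geometrical interpretation of the topological recursion, and integrable string theories*, arXiv:0911.5096.
- **[FW]** I. Frenkel, W. Wang, *Virasoro algebra and wreath product convolution*, J. Algebra 242 (2001).
- **[GJ]** I. P. Goulden, D. M. Jackson, *Transitive factorisations into transpositions and holomorphic mappings on the sphere*, Proc. Amer. Math. Soc. 125 (1997).
- **[GZ]** S. Guo, Q. Zhang, *Virasoro constraints for topological recursion*, arXiv:2507.20151.
- **[JPT]** P. Johnson, R. Pandharipande, H.-H. Tseng, *Abelian Hurwitz–Hodge integrals*, Michigan Math. J. 60 (2011).
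- **[KS]** M. Kontsevich, Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.
- **[LPSZ]** D. Lewański, A. Popolitov, S. Shadrin, D. Zvonkine, *Chiodo formulas for the $r$-th roots and topological recursion*, Lett. Math. Phys. 107 (2017).
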